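# Sustained Phase Flipping is Metastable Equilibrium: A Rigorous Criterion for Artificial Polyamorphism in Models of Water

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limmer and Chandler [J. Chem. Phys. **138**, 214504 (2013)] argued that slow coarsening of ice can imitate two coexisting liquids in simulations of supercooled water. Later simulations contradict that mechanism, but the objection has returned with glassy dynamics in place of coarsening. This paper treats all slow variables at once. For any Markovian dynamics that preserves the Boltzmann distribution, we prove that one number determines, within a factor of five, how far a finite-time ensemble lies from equilibrium in a long-lived state. The number, $\eta$, is the relative growth of the truncated mean time of return to the dense liquid when the cutoff is doubled. Only the dense liquid must be equilibrated. If independent excursions of total length $L$ all return within a time $t$, then $\eta\le 3t/L$ with 95% confidence, and this dependence is optimal. When $\eta$ is small, finite-time effects cannot exaggerate a barrier between populated basins by more than $k_{\rm B}T\ln4$, at any system size. Barrierless coarsening, in the Limmer–Chandler description, forces $\eta$ to be at least $\sqrt2-1$ times the weight of the apparent second phase. It therefore cannot produce sustained flipping. The results are analytical, and no simulations are reported.

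## I. Introduction

This paper examines when a simulation of finite length can establish that supercooled water has two amorphous states in metastable equilibrium [1]. Limmer and Chandler [2] attributed the evidence for such states to a non-equilibrium effect that they named artificial polyamorphism. They assumed that the density $\rho$ adjusts instantly to the crystal order parameter $Q_6$, and they propagated $Q_6$ with a Fokker–Planck equation. The resulting distribution has a transient low-density basin. They interpreted the "phase flipping" seen in molecular dynamics [3] in the same way.

Their numerical conclusion for ST2 water has been superseded. Palmer *et al.* found two liquid basins and a crystal basin in that model [4]. They also showed that $\rho$ is the slow variable in several models [5], and they traced the disagreement to an error in hybrid Monte Carlo sampling [6]. Evidence for a critical point has since come from more realistic potentials [7,8] and from experiment [9].

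The theoretical objection has outlived the numerical one, because checking $Q_6$ says nothing about other slow variables. Pabst and Hassanali [10] report that the low-density state is nearly arrested between flips. They argue that glassy behavior can resemble coexistence, and they leave its effect on calculated barriers as an open question. What is missing is a criterion that does not require the slow variable to be named.

We obtain one from return times. Let $\tau$ be the time a trajectory takes to return to the equilibrated dense liquid, and define

$$
Z_t=\langle\min(\tau,t)\rangle,\qquad \eta=\frac{Z_{2t}}{Z_t}-1 .\tag{1}
$$

Reference 2 anticipated that non-stationarity would make mean transition times depend on trajectory length. We prove that the dependence in Eq. (1) is both necessary and sufficient: the sampled ensemble is close to Boltzmann's distribution on a long-lived set if and only if $\eta$ is small.

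Several ingredients are established. Return times were related to equilibrium weights by Kac [11], and metastable states were described as restricted ensembles by Penrose and Lebowitz [12]. Rigorous justifications of such ensembles use spectral information about the whole metastable state [13,14], which is the information in dispute for water. Lee, Ozdaglar and Shah [15] use truncated return times with increasing cutoffs and note their one-sided bias, but their two-sided error bounds contain the mixing time. Finite-sample bounds for regenerative simulation require control of long excursions [16], including a recent bound that uses the longest observed one [17]. Results on locally stationary distributions avoid mixing assumptions and control local properties such as conditional probabilities [18,19]. Our addition is to construct the metastable set and bound the error in its entire distribution, with no assumption about relaxation outside the reference liquid.

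Section II derives the criterion. Section III shows how a record of flips bounds $\eta$. Section IV applies the criterion to coarsening and to glasses, and Sec. V summarizes. Appendices A and B complete two of the proofs.

## II. Theory of artificial polyamorphism with arbitrary slow variables

### A. Finite-time free energies

A simulation is recorded at equally spaced frames $X_0,X_1,\dots$, and time is counted in frames. Each $X_n$ is the complete state, including the volume and any momenta or thermostat variables, so the sequence is Markovian. We assume that it preserves the Boltzmann measure $\nu$. Detailed balance is not required, and the dynamics may be deterministic.

Choose a reference region $A$ that can be equilibrated, such as the dense liquid at low $Q_6$. Normalize $\nu$ so that $\nu(A)=1$; its total mass need not be finite. Angle brackets denote averages over trajectories started from equilibrium in $A$. The return time is $\tau=\min\{n\ge1:X_n\in A\}$, and the path up to that time is an excursion. An excursion that stays in $A$ has $\tau=1$. One that freezes permanently has $\tau=\infty$.

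If excursions are followed for at most $t$ frames, the mean count in a bin $B$ and the normalized histogram are

$$
m_t(B)=\Big\langle\sum_{k=0}^{\min(\tau,t)-1}\mathbf 1_B(X_k)\Big\rangle,\qquad P_t(B)=\frac{m_t(B)}{Z_t}.\tag{2}
$$

Here $\mathbf 1_B$ is the indicator of $B$. We call $P_t$ the finite-time ensemble.

Let $\mathcal P$ be the weight of stationary trajectories, in which each frame is distributed as $\nu$. Let $E_n$ be the event that $A$ is visited at one of the frames $n-t+1,\dots,n$. Classify the paths in $E_0$ by the frame $-k$ of their last visit up to frame 0, and shift time by $k$. The class labeled $k$ gives the $k$th term of Eq. (2). Thus

$$
m_t(B)=\mathcal P(E_0,\,X_0\in B)=\int_B h\,d\nu,\qquad h(x)=\mathcal P(E_0\,|\,X_0=x).\tag{3}
$$

This is Kac's decomposition with a cutoff. It replaces the factorization assumed in Ref. 2 by an identity.

Since $0\le h\le1$, with $h=1$ on $A$, the free energies $F(B)=-k_{\rm B}T\ln\nu(B)$ and $F_t(B)=-k_{\rm B}T\ln m_t(B)$ satisfy

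$$
F(B)\le F_t(B),\quad\text{with equality for }B\subset A.\tag{4}
$$

In this ensemble, incomplete relaxation can only understate the weight of a low-density, low-$Q_6$ bin relative to the dense liquid. If $A$ can be extended to include the barrier between the two densities, a double well in $F_t$ therefore implies one in $F$. The next result applies even when that extension is impossible.

### B. A necessary and sufficient criterion

For a set of states $S$, let $\pi_S$ be the Boltzmann distribution restricted to $S$ and normalized. For $P_t$ to represent metastable equilibrium, it should agree with some $\pi_S$, and trajectories should rarely leave that $S$. We measure the two defects by

$$
d(S)=\frac1{Z_t}\int|h-\mathbf 1_S|\,d\nu,\qquad
\ell(S)=\frac{\mathcal P(X_0\in S,\,X_t\notin S)}{Z_t}.\tag{5}
$$

The first is the total error in statistical weight. It is taken over the full state space, so it includes errors in hidden variables. The second is the leakage during a time $t$.

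**Theorem 1.** *For every such dynamics, reference region and $t\ge1$,*

$$
\eta\ \le\ \inf_S\,[\,d(S)+\ell(S)\,]\ \le\ 5\eta .\tag{6}
$$

*In particular, the set $S_t=\{x:h(x)\ge1/2\}$ contains $A$ and has $d(S_t)\le2\eta$ and $\ell(S_t)\le3\eta$.*

**Proof of the lower bound.** Equation (3) gives $\mathcal P(E_0)=\mathcal P(E_t)=Z_t$. Applied to a window of length $2t$, it gives $\mathcal P(E_0\cup E_t)=Z_{2t}$. Hence

$$
\mathcal P(E_0\setminus E_t)=\mathcal P(E_t\setminus E_0)=\eta Z_t.\tag{7}
$$

For any $S$, a path in $E_0\setminus E_t$ belongs to at least one of three classes:

1. $E_0$ occurs and $X_0\notin S$.
2. $X_0\in S$ and $X_t\notin S$.
3. $X_t\in S$ and $E_t$ does not occur.

By stationarity, their weights are $\int_{S^c}h\,d\nu$, $Z_t\ell(S)$ and $\int_S(1-h)\,d\nu$. The sum is $Z_t[d(S)+\ell(S)]$, which must be at least $\eta Z_t$.

**Proof of the upper bound.** Let $q(x)=\mathcal P(E_t\,|\,X_0=x)$, the probability of reaching $A$ from $x$ within $t$ frames. Given $X_0$, the past event $E_0$ and the future event $E_t$ are independent. Equation (7) therefore becomes

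$$
\int h(1-q)\,d\nu=\int q(1-h)\,d\nu=\eta Z_t.\tag{8}
$$

Put $g=h(1-q)+q(1-h)$, so that $\int g\,d\nu=2\eta Z_t$. Because $g$ is a weighted average of $h$ and $1-h$,

$$
|h-\mathbf 1_{S_t}|=\min(h,1-h)\le g .
$$

Integration gives $d(S_t)\le2\eta$.

On $S_t$ we have $1-q\le2h(1-q)$, and outside it we have $q\le2q(1-h)$. Thus

$$
\int|q-\mathbf 1_{S_t}|\,d\nu\le4\eta Z_t.\tag{9}
$$

The events $\{X_0\in S_t\}$ and $\{X_t\in S_t\}$ have equal weight, at most $2Z_t$. Their symmetric difference therefore has weight $2Z_t\ell(S_t)$. The first event differs from $E_t$ by the weight on the left of Eq. (9). The second differs from $E_t$ by the weight $Z_td(S_t)$. The triangle inequality gives $2\ell(S_t)\le4\eta+2\eta$. ∎

Choosing a level set is familiar from Cheeger inequalities [20]. Here the independence of past and future makes the bound linear in $\eta$, with no square root and no need for detailed balance.

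### C. Properties of the metastable state

In this subsection, $S=S_t$ and $\eta<1/2$.

**All observables are sampled correctly.** Write $I_{\rm out}=\int_{S^c}h\,d\nu$ and $I_{\rm in}=\int_S(1-h)\,d\nu$. Then $\nu(S)=Z_t-I_{\rm out}+I_{\rm in}\ge(1-2\eta)Z_t$. The overlap of the two normalized distributions is

$$
\int\min\Big(\frac h{Z_t},\frac{\mathbf 1_S}{\nu(S)}\Big)d\nu\ \ge\ \frac{Z_t-I_{\rm out}}{Z_t+I_{\rm in}}\ \ge\ 1-d(S).
$$

Consequently, for every bin $B$ of any set of order parameters,

$$
|P_t(B)-\pi_S(B)|\le2\eta .\tag{10}
$$

**The state is long lived and connected to the dense liquid.** For trajectories started from $\pi_S$,

$$
\Pr(X_{kt}\notin S)\le\frac{3k\eta}{1-2\eta},\qquad
\Pr(\tau>t)\le\frac{2\eta}{1-2\eta}.\tag{11}
$$

The first bound follows by adding the leakage over $k$ windows. The second follows from $1-q\le2h(1-q)$ on $S$ and Eq. (8).

**Barriers are not exaggerated.** Equation (10) is too weak for rare bins, but the definition of $S$ and the bound on $d(S)$ give

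$$
m_t(B)-2\eta Z_t\ \le\ \nu(S\cap B)\ \le\ 2m_t(B).
$$

Let $B$ be a basin with $P_t(B)\ge4\eta$, and let $B^\ddagger$ be a barrier bin, however rare. Use the left inequality for $B$ and the right one for $B^\ddagger$. The result is

$$
k_{\rm B}T\ln\frac{\pi_S(B)}{\pi_S(B^\ddagger)}\ \ge\ k_{\rm B}T\ln\frac{P_t(B)}{P_t(B^\ddagger)}-k_{\rm B}T\ln4 .\tag{12}
$$

The correction does not depend on the number of molecules, $N$. If finite-time barriers grow as $N^{2/3}$ and the condition on $\eta$ holds at each size, the barriers of the restricted equilibrium ensembles grow at least as fast.

**Other definitions of the state agree with this one.** Let $S'\supset A$ be any set of finite weight, defined for example by a limit on $Q_6$ or on crystallite size. Suppose that, from $\pi_{S'}$, the escape probability per frame is at most $\delta/t$ and $\Pr(\tau>t)\le\delta$. The second condition gives $\int_{S'}(1-q)\,d\nu\le\delta\nu(S')$.

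A path that reaches $A$ from outside $S'$ must enter $S'$, and the stationary inward and outward fluxes are equal. The first condition therefore gives $\int_{S'^c}q\,d\nu\le\delta\nu(S')$. With Eq. (9), the sets $S'$ and $S$ differ by a weight of at most $2\delta\nu(S')+4\eta Z_t$.

## III. Phase flipping as a test of reversibility

### A. Methodology

Fix $t$ and a number of excursions $n$ in advance. We consider two protocols.

**Independent excursions.** Each excursion starts from an independent equilibrium configuration in $A$. No further assumption is made. For this protocol, set $c=1$.

**One unbroken trajectory.** The trajectory starts from equilibrium in $A$, and each excursion starts where the preceding one ended. Here we assume that the frame-to-frame dynamics obeys detailed balance. We also assume that, for some $0<\gamma\le1$ and all square-integrable functions $f$ on $A$,

$$
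\tfrac12\big\langle[f(X_1)-f(X_0)]^2\,\mathbf 1_{\tau=1}\big\rangle\ \ge\ \gamma\,\big\langle[f(X_0)-\bar f\,]^2\big\rangle,\tag{13}
$$

where $\bar f=\langle f(X_0)\rangle$. Thus $1/\gamma$ bounds the relaxation time, in frames, when steps that leave $A$ are rejected. It is a property of the reference liquid alone. For this protocol, set $c=8/\gamma$.

A run *passes* if all $n$ excursions return within $t$ frames. Its length is then $L=\sum_i\tau_i$, and $\hat P(B)$ is the fraction of those frames spent in $B$.

### B. Bounds from a record of flips

**Theorem 2.** *Fix $a>0$, a bin $B$ outside $A$, and $0<r\le1/2$. Put $\epsilon=c\,a\,t/L$. In either protocol,*

$$
\Pr(\text{pass and }\eta>\epsilon)\le e^{-a},\tag{14}
$$

$$
\Pr\Big(\text{pass and }|\hat P(B)-P_t(B)|>r[\hat P(B)+P_t(B)]+\frac\epsilon r\Big)\le2e^{-a}.\tag{15}
$$

Bins inside $A$ need no separate test, since $P_t(B)=\nu(B)P_t(A)$ for them.

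**Proof.** We assign a weight $W\ge0$ to each excursion and show that $\langle W_1\cdots W_n\rangle\le1$. By Markov's inequality, the product then exceeds $e^a$ with probability at most $e^{-a}$. For independent excursions it suffices to show $\langle W\rangle\le1$, which we do here. Appendix A treats the same weights for an unbroken trajectory.

Let $\theta=\Pr(\tau>t)$ and $y=t\theta/Z_t$. Since $Z_{2t}-Z_t\le t\theta\le Z_t$, we have $\eta\le y\le1$. The first weight is

$$
W=\mathbf 1_{\tau\le t}\exp\Big(\frac{\eta\tau}{ct}\Big).\tag{16}
$$

For $c=1$, convexity of the exponential and $\langle\tau\mathbf 1_{\tau\le t}\rangle=(1-y)Z_t$ give

$$
\langle W\rangle\le1-\theta+(e^y-1)(1-y)\frac{Z_t}t\le1-\theta+\frac{yZ_t}t=1 .
$$

The second step uses $e^y(1-y)\le1$. On a passing run the product of weights is $e^{\eta L/ct}$, which yields Eq. (14).

For the histogram, let $\sigma=\min(\tau,t)$ and let $H$ count the frames $0,\dots,\sigma-1$ that lie in $B$. Put $Y=H-P_t(B)\sigma$ and $R=H+P_t(B)\sigma$. Then $\langle Y\rangle=0$, $|Y|\le t$ and $Y^2\le tR$. With $\xi=\pm rY/ct$, the second weight is

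$$
W=\mathbf 1_{\tau\le t}\exp\Big(\xi-\frac{r^2R}{ct}\Big)\ \le\ e^{\xi-c\xi^2}.\tag{17}
$$

For $c=1$ we have $|\xi|\le1/2$, so $W\le1+\xi$ and $\langle W\rangle\le1$. On a passing run, the logarithm of the product is

$$
\frac{rL}{ct}\big[\pm(\hat P-P_t)-r(\hat P+P_t)\big].
$$

The two signs together yield Eq. (15). ∎

For independent excursions, the running product of the weights (16) is a nonnegative supermartingale. Its maximal inequality gives a form that does not require $n$ to be fixed:

$$
\Pr(\text{excursions totaling at least }L\text{ frames all return within }t)\le e^{-\eta L/t}.\tag{18}
$$

### C. Cost and optimality

For independent excursions, $a=3$ gives $\eta\le3t/L$ with 95% confidence. A run with $L=100t$ thus limits the systematic error in every probability to 0.06, by Eq. (10). The statistical error in Eq. (15) is of order $(t/L)^{1/2}$ when $r$ is chosen of that order. The systematic error from all hidden slow processes is therefore of higher order than ordinary sampling noise. If several values of $t$ or several bins are tested, the failure probabilities add.

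The dependence on $t/L$ cannot be improved. Let $A$ be a single state, from which the system enters a one-way loop of length $t$ with probability $1-\theta$, or one of length $2t$ with probability $\theta$. Then $\eta=\theta$, and a run passes with probability $(1-\eta)^{L/t}$. This matches Eq. (18) at small $\eta$. A passing record is identical to one generated with $\theta=0$, so no other analysis of it can do better.

A few flips are consequently not enough. A record of about a microsecond containing a 0.4 μs sojourn, like the one discussed in Ref. 10, yields no useful bound.

## IV. Applications to coarsening and glassy dynamics

### A. Coarsening of ice

The model of Ref. 2 is

$$
\frac{\partial P_{\rm ne}}{\partial t}=D\frac\partial{\partial Q_6}\Big(\frac{\partial\beta F}{\partial Q_6}+\frac\partial{\partial Q_6}\Big)P_{\rm ne},\tag{19}
$$

with constant $D$ and $\beta=1/k_{\rm B}T$. Let $A$ be the region $Q_6\le Q_0$, with the apparent second phase lying beyond $Q_0$. We take the limit of closely spaced frames at fixed physical time $t$.

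We take $F$ to be smooth and continue it as a constant beyond the crystal minimum, so that ice has unlimited capacity. This continuation does not affect trajectories that have yet to crystallize. Define

$$
\phi=P_t(Q_6>Q_0),\qquad b=\max_{Q_0\le Q\le Q'}\beta\,[F(Q')-F(Q)].
$$

Thus $\phi$ is the weight outside the reference liquid, and $b$ is the largest free energy rise on the way from $Q_0$ to ice.

**Theorem 3.** *For every such $F$, every $D$ and every $t$,*

$$
\eta\ge\tfrac14e^{-2b}\phi .\tag{20}
$$

*If $b=0$, then $\eta\ge(\sqrt2-1)\phi$, with equality when $F$ is flat beyond $Q_0$.*

**Proof.** Put $z=Q_6-Q_0$, and let $w(z)$ be the density of $\nu$. Let $u(z,t)$ be the probability of reaching $z=0$ from $z>0$ by time $t$. By detailed balance, $h\le u$, and $h\to u$ as the frame spacing vanishes. Hence

$$
Z_t=1+M_w(t),\qquad M_w(t)=\int_0^\infty u(z,t)\,w(z)\,dz,\qquad \phi=\frac{M_w(t)}{Z_t}.
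$$

Appendix B shows that raising $w$ pointwise raises $M_w(t)$, even though it also changes $u$.

For $k\ge1$, put $w_k(z)=w(kz)$. Rescaling length by $k$ and time by $k^2$ gives $M_w(k^2t)=kM_{w_k}(t)$. By the definition of $b$, $w_k\ge e^{-b}w$. Multiplying $w$ by a constant leaves $u$ unchanged. Therefore

$$
M_w(k^2t)\ge k\,e^{-b}M_w(t).\tag{21}
$$

For $b=0$, choose $k=\sqrt2$ to obtain $\eta\ge(\sqrt2-1)\phi$. If $w$ is constant, then $w_k=w$ and equality holds.

In general, choose $k=2e^b$, so that $M_w(k^2t)\ge2M_w(t)$. The function $Z_t$ is concave in $t$, because its increments are the decreasing probabilities $\Pr(\tau>t)$. Thus

$$
M_w(2t)-M_w(t)\ \ge\ \frac{M_w(k^2t)-M_w(t)}{k^2-1}\ \ge\ \frac{M_w(t)}{4e^{2b}} .
$$

Division by $Z_t$ gives Eq. (20). ∎

Suppose barrierless coarsening produces an apparent phase with $\phi=1/2$. Then $\eta>0.207$. By Eq. (18), the probability that independent excursions pass for a total time $35t$ is below $10^{-3}$. Making $Q_6$ slower does not weaken this bound. The result is akin to the known fact that the longest excursion of a scale-free process can occupy a finite fraction of the record [21]. Conversely, a small $\eta$ implies a barrier to crystallization of at least $\tfrac12k_{\rm B}T\ln(\phi/4\eta)$ within this model.

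### B. Arrested and aging low-density states

Consider a trap model of the kind used by Bouchaud [22]. The dense liquid is a single state. Each low-density state $i$ has Boltzmann weight $\nu_i$, melts with probability $k_i$ per frame, and forms with probability $\nu_ik_i$, where $\sum_i\nu_ik_i\le1$. No transitions connect the low-density states directly, so their internal relaxation time is infinite. Equation (2) gives

$$
h_i=1-(1-k_i)^{t-1},\qquad Z_t=1+\sum_i\nu_ih_i .
$$

**Arrest without aging.** Suppose all $k_i\ge k>0$, and put $\zeta=(1-k)^{t-1}$. Then $\eta\le\zeta/(1-\zeta)$, which vanishes exponentially with $t$. Once $\zeta\le1/2$, the set $S_t$ contains every state. Repeated melting and re-formation sample the Boltzmann weights although nothing moves during a sojourn. The sojourn times are generally not exponential. Neither immobility nor non-Poisson flipping therefore establishes that a free energy is wrong.

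**Aging.** Suppose instead that $\Pr(\tau>t)\propto t^{-\alpha}$ at long times, with $0<\alpha<1$. Then $Z_t\propto t^{1-\alpha}$ and $\eta\to2^{1-\alpha}-1$. By the lower bound in Eq. (6), the defect $d+\ell$ remains bounded away from zero for every choice of $S$.

An independent variable with any relaxation time can be appended to either example without changing $\eta$. If we call that variable $Q_6$, the first example gives correct sampling with arbitrarily slow $Q_6$. The second gives incorrect sampling with fast $Q_6$. The separation of time scales debated in Refs. 2 and 5 is thus neither sufficient nor necessary for artificial polyamorphism.

## V. Summary

Table I compares the criterion with earlier approaches.

**Table I.** Information required to assess an apparent metastable phase.

| Approach | Information required | Conclusion |
|---|---|---|
| Coarsening theory [2] | A free energy surface, with $\rho$ slaved to $Q_6$ | A transient second basin can appear |
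| Numerical tests [4,5] | A chosen model and order parameters | That mechanism is not found in the cases studied |
| Metastability theory [13,14] | Spectral properties of the whole metastable state | A restricted ensemble is accurate |
| Regenerative bounds [15–17] | A mixing time or control of long excursions | Error relative to full equilibrium |
| This work | An equilibrated reference liquid and observed returns | A two-sided criterion, with bounds on weights, lifetime and barriers |

A sufficiently long record that flips between two low-$Q_6$ densities and passes the test of Sec. III establishes a bimodal metastable equilibrium, at a stated confidence. This conclusion holds whether the suspected slow variable is crystal order, polarization, network topology or something not yet identified.

We have not evaluated $\eta$ for any water potential, so this paper does not by itself decide the phase diagram of a particular model or of real water. The theorems concern finite systems. They do not establish a critical singularity or show that the low-density state flows. They require an equilibrated reference region and dynamics that preserves the Boltzmann measure, which excludes the barostat of Ref. 3, as Ref. 2 noted. Finally, they do not exclude deeper states that are never reached. Finite tests cannot in general do so [15,23], and for supercooled water ice is such a state. Equation (11) bounds how quickly those states can drain the one that is observed.

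## Appendix A: Unbroken trajectories

We use a weighted transfer operator, as in spectral proofs of concentration inequalities for Markov chains [24].

**Lemma.** *Assume detailed balance and Eq. (13). Let $W\ge0$ be an excursion weight that is unchanged by time reversal, vanishes for $\tau>t$, and is at least $w_0>0$ for $\tau=1$. Put $U=W-1$ and $\kappa=w_0\gamma$. If $\sup U<\kappa$ and $\langle U/(\kappa-U)\rangle\le0$, then $\langle W_1\cdots W_n\rangle\le1$.*

**Proof.** For $x\in A$, let $Kf(x)$ be the mean of $Wf(X_\tau)$ over excursions started at $x$. Detailed balance gives an excursion and its reverse equal weight. Hence $K$ is self-adjoint in the equilibrium inner product on $A$, and

$$
(f,Kf)=\langle Wf(X_0)^2\rangle-\tfrac12\langle W[f(X_\tau)-f(X_0)]^2\rangle .
$$

Keep only $\tau=1$ in the last term and use Eq. (13):

$$
(f,Kf)-(f,f)\le\big\langle Uf(X_0)^2-\kappa[f(X_0)-\bar f\,]^2\big\rangle
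\le\kappa\bar f^{\,2}\Big\langle\frac U{\kappa-U}\Big\rangle\le0 .
$$

The middle step maximizes the quadratic over the value of $f(X_0)$ at fixed $\bar f$. Since $K$ has a nonnegative kernel, $|(f,Kf)|\le(|f|,K|f|)\le(f,f)$. Thus $\|K\|\le1$, and $\langle W_1\cdots W_n\rangle=(1,K^n1)\le1$. ∎

We now check both weights with $c=8/\gamma$.

**The weight (16).** Take $w_0=1$, so $\kappa=\gamma$. For $\tau\le t$ the exponent is at most $1/8$, which gives $U\le\gamma\eta\tau/4t\le\gamma/4$. Therefore $U/(\gamma-U)\le\eta\tau/3t$. These excursions contribute at most $\eta Z_t/3t\le\theta/3$ to the average. Excursions with $\tau>t$ contribute $-\theta/(1+\gamma)\le-\theta/2$. The sum is nonpositive.

**The weight (17).** This weight is unchanged by reversal because neither endpoint of an excursion lies in $B$. We have $|\xi|\le\gamma/16$. For $\tau=1$, $W\ge e^{-3/32}>1/2$, so we take $\kappa=\gamma/2$.

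Put $v=\xi-2\xi^2/\kappa$. Then $|v|\le2|\xi|\le1/8$, and

$$
\ln(1+v)\ge v-v^2\ge\xi-(4/\gamma+4)\xi^2\ge\xi-c\xi^2 .
$$

With Eq. (17) and $\kappa+\xi\ge\kappa/2$, this gives

$$
U\le v\le\xi-\frac{\xi^2}{\kappa+\xi}=\frac{\kappa\xi}{\kappa+\xi}.
$$

Hence $U\le\gamma/16<\kappa$ and $U/(\kappa-U)\le\xi/\kappa$. The right side has mean zero, which completes the proof of Theorem 2.

## Appendix B: Comparison of free energy profiles

Let $w_2\ge w_1>0$ be smooth and constant at large $z$. We show that $M_{w_2}(t)\ge M_{w_1}(t)$.

Denote Laplace transforms in time by a tilde, with variable $s>0$. The function $f_i=s\tilde u_i$ is the transform of the first-passage density for profile $w_i$. It satisfies the backward equation

$$
D(w_if_i')'=s\,w_if_i,\qquad f_i(0)=1,
$$

and it decays exponentially at large $z$. Put $J_i=-Dw_i(0)f_i'(0)$. Integrating the equation over $z$ gives $\tilde M_{w_i}=J_i/s^2$.

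Multiplying the equation for each profile by the solution for the other, and integrating by parts, gives

$$
J_i=\int_0^\infty w_i\,(Df_1'f_2'+sf_1f_2)\,dz,\qquad i=1,2 .
$$

Subtraction yields

$$
\tilde M_{w_2}-\tilde M_{w_1}=\int_0^\infty(w_2-w_1)\big[D\,(-\partial_z\tilde u_1)(-\partial_z\tilde u_2)+f_1\tilde u_2\big]\,dz .
$$

A continuous path must cross every smaller value of $z$ before reaching zero, so $-\partial_zu_i\ge0$. Each factor in the square brackets is therefore the transform of a nonnegative function. Products of transforms correspond to convolutions, which are also nonnegative. The right side is thus the transform of a nonnegative function. By uniqueness of Laplace transforms and continuity in $t$, $M_{w_2}(t)\ge M_{w_1}(t)$ for all $t$. ∎
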